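\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf{1}}

\title{Obstructions to Geometric Composition in Quilted Floer Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when Floer cohomology of cyclic Lagrangian correspondences is invariant under embedded composition, with no monotonicity assumption on annuli. Up to a rank one local system, the obstructions lie in the odd cohomology of the composition in degrees at least three. We construct closed aspherical examples in which invariance fails, for every odd degree.
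\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lagrangian correspondences and their composition}

Unless stated otherwise, symplectic manifolds are closed, and Lagrangian submanifolds are closed and orientable. Two Lagrangian correspondences $L_{01}\subset M_0^-\times M_1$ and $L_{12}\subset M_1^-\times M_2$ are \emph{composable} if $L_{01}\times L_{12}$ is transverse to $M_0\times\Delta\times M_2$ and the intersection embeds in $M_0^-\times M_2$. Its image is the composition $L_{02}=L_{01}\circ L_{12}$.

To a cyclic set of correspondences $\underline L=(L_1,\dots,L_n)$, Wehrheim and Woodward \cite{WW} attach a group $HF(\underline L)$. It is the Floer cohomology of the two products $L_{(0)},L_{(1)}$ of alternate members, with a diagonal inserted if $n$ is odd. When $L_{01},L_{12}$ are consecutive members, one asks whether
\begin{equation}\label{iso}
HF(\dots,L_{01},L_{12},\dots)\cong HF(\dots,L_{02},\dots).
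\end{equation}
This was proved under positive monotonicity in \cite{WWc}. Lekili and Lipyanskiy \cite{LL} suggested that \eqref{iso} should hold whenever both sides are defined, and stated it in the aspherical, positively monotone and strongly negative monotone cases. Their treatment of bubbling at the Y-end of their quilt had a gap, which the corrigendum \cite{LLc} repairs with extra assumptions on annuli with boundary on $L_{01}\times L_{12}$ and $L_{02}\times\Delta$. In the negative case, such annuli of positive area must have Maslov index less than $1-\dim L_{02}$. We replace these assumptions by a weaker one, give a necessary and sufficient condition, and show that \eqref{iso} is false in general.

\subsection{Invariance of Floer cohomology}

We work over the Novikov field $\Lambda$ of series $\sum a_iT^{c_i}$ with $a_i\in\Z_2$ and $c_i\to\infty$. Its valuation ring is $\Lambda_0$, with maximal ideal $\Lambda_+$. A \emph{twisting} of a Lagrangian is a rank one local system with holonomy in $1+\Lambda_+$.

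Fix a compatible almost complex structure on each $M_i$, and give products the product structure. We assume that every nonconstant holomorphic sphere has $c_1\geq2$. A Lagrangian is \emph{admissible} if it comes with a Hamiltonian isotopy to one on which every nonconstant holomorphic disk has Maslov index at least $3$. It is \emph{bubble-free} if there are no nonconstant spheres and no such disks at all. Floer cohomology is computed with these choices. Monotone Lagrangians of minimal Maslov number at least $3$ are admissible. The aspherical and strong negativity conditions on spheres and disks in \cite{LL} serve there to exclude bubbles altogether.

Let $L$ be a component of $L_{02}$. Consider loops in the space of paths from $L_{01}\times L_{12}$ to $L\times\Delta$, based at a constant path. These are the annuli of \cite{LLc}. Their areas and Maslov indices form a subgroup $G(L)\subset\R\times2\Z$. We call an odd number $j\geq1$ \emph{resonant} for $L$ if $(a,1-j)\in G(L)$ for some $a>0$. Each of the three assumptions of \cite{LLc} implies that no $j\leq\dim L$ is resonant.

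\begin{theorem}\label{main}
Let $L_{01},L_{12}$ be consecutive composable members of a cyclic set. Assume that all members of the set and $L_{02}$ are admissible. Suppose that for each component $L$ of $L_{02}$,
\begin{equation}\label{hyp}
H^j(L;\Z_2)=0\quad\text{for every resonant }j\geq3.
\end{equation}
Then there is a twisting $E$ of $L_{02}$ such that
\begin{equation}\label{twisted}
HF(\dots,L_{01},L_{12},\dots)\cong HF(\dots,(L_{02},E),\dots).
\end{equation}
The twisting is trivial on $L$ if $1$ is not resonant or if $H^1(L;\Z_2)=0$.
\end{theorem}

For instance, \eqref{iso} holds for all admissible correspondences whose composition has no odd cohomology, and \eqref{twisted} holds whenever $\dim L_{02}\leq2$.

\begin{corollary}[monotone cases]\label{monotone}
Assume admissibility as above. Suppose that every annulus with boundary on $L_{(0)}$ and $L_{(1)}$ has area $\tau$ times its Maslov index, for a fixed $\tau\in\R$. If $\tau\geq0$, then \eqref{iso} holds over $\Z_2$. If $\tau<0$, it holds over $\Z_2$ provided that \eqref{hyp} does.
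\end{corollary}

For $\tau\geq0$ this says that the assumptions added in \cite{LLc} are redundant, in agreement with \cite{WWc}. For $\tau<0$ it weakens them.

In the absence of bubbles, the isomorphism for all cyclic sets is decided by one group. Write $(L_{02},E)^t$ for the transposed correspondence with the dual twisting.

\begin{theorem}[bubble-free case]\label{criterion}
Let $L_{01},L_{12}$ be composable, and let $L_{01},L_{12},L_{02}$ be bubble-free. For a twisting $E$ of $L_{02}$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\dim_\Lambda HF(L_{01},L_{12},(L_{02},E)^t)=\dim H^*(L_{02};\Z_2)$.
\item[(b)] The isomorphism \eqref{twisted} holds for every admissible cyclic set in which $L_{01},L_{12}$ are consecutive, with any twistings on the other members.
\end{enumerate}
At most one $E$ has these properties, and one does if \eqref{hyp} holds.
\end{theorem}

Neither the twisting nor the assumption \eqref{hyp} can be dropped.

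\begin{theorem}[failure of invariance]\label{examples}
Let $k\geq1$ be odd and let $d\geq k$. There are a closed surface $M_1$, a closed connected symplectic manifold $M_2$ of dimension $2d$, and closed connected orientable Lagrangians
\[L_{01}\subset M_1,\qquad L_{12}\subset M_1^-\times M_2,\qquad L_2\subset M_2^-,\]
the first two composable, with the following properties.
\begin{enumerate}
\item[(i)] All spheres, and all disks with boundary on $L_{01},L_{12},L_2$ or $L_{02}$, have zero area.
\item[(ii)] There is $a>0$ such that the area and Maslov index of every annulus with boundary on $L_{01}\times L_2$ and $L_{12}$ form an integer multiple of $(a,1-k)$.
\item[(iii)] $HF(L_{01},L_{12},L_2)=0$, whereas $HF(L_{02},L_2)\cong H^*(S^k;\Lambda)$.
\end{enumerate}
The composition $L_{02}$ is connected if $d>k$, and is a pair of spheres if $d=k$. For $k\geq3$, no twisting of $L_{02}$ changes the second group in (iii).
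\end{theorem}

For $k\geq3$ these examples satisfy every hypothesis of \cite[Theorem 3]{LL}, with $\tau=a/(1-k)$, and (iii) also holds over $\Z_2$. That theorem is therefore false without the assumption added in \cite{LLc}. Taking $d=k$ shows that the bound $1-\dim L_{02}$ in that assumption is sharp. Taking $k=d=1$ shows that the twisting in Theorem \ref{main} can be nontrivial, even for curves on surfaces.

Wehrheim \cite[Remark 3.5.8]{We} pointed out that bubbles at the Y-end could obstruct the negative monotone case. Bottman and Wehrheim \cite{BW} conjectured that the related figure eight bubbles define a bounding cochain on $L_{02}$ which corrects \eqref{iso}. Fukaya \cite{Fu} constructed a correcting bounding cochain in general, over the reals, for relatively spin Lagrangians and using Kuranishi structures. The idea of modifying $L_{02}$ order by order until the fundamental class at the Y-end is closed comes from his work, and a real analogue of Theorem \ref{main} should follow from it. Our argument is in characteristic two and uses only classical transversality. Bottman \cite{Bo} exhibited a figure eight bubble of Maslov index one which obstructs an embedded composition, but in that example one side is not a chain complex. We know of no earlier failure of \eqref{iso} under the hypotheses of \cite[Theorem 3]{LL}.

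The main idea behind Theorem \ref{examples} is to realize a relation between Dehn twists by a Lagrangian cobordism over a cylinder. A circle at the bottom of the cylinder gives the embedded composition. After the circle is moved to the top, nothing intersects. The move is not Hamiltonian, but it preserves the rank of Floer cohomology by Fukaya's trick \cite{Fu2}. Cobordisms over a cylinder were studied by Sheridan and Smith \cite{SS}, and the case $k=1$ is related to the wall-crossing in \cite{Hi}.

Two points are left open. We do not construct a corrected isomorphism over $\Z_2$ when no twisting works. We also do not know whether the top degree $j=\dim L_{02}$ can obstruct when $L_{02}$ is connected.

\section{Morphisms defined by cocycles at the Y-end}

\subsection{Floer complexes and folding}\label{setup}

Let $J$ be the fixed product almost complex structure. We only use structures $\psi_*J$, where $\psi$ is a Hamiltonian diffeomorphism depending on the point of the domain. Along a boundary component labelled $K$, we take $\psi$ to be the inverse of the diffeomorphism that comes with $K$. When $K$ is moved by a Hamiltonian isotopy, this choice moves with it. Every bubble then has index at least $3$, so none appears in a moduli space of index at most $2$.

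Nonconstant curves can be made regular within this class. A Hamiltonian with vanishing $1$-jet at a point can vary $\psi_*J$ arbitrarily at that point. This suffices when $\psi$ depends on both coordinates of the domain. For a strip $u(s,t)$, use Hamiltonians whose $1$-jets vanish along the arcs $u(\cdot,t)$, near a regular point in the sense of \cite{FHS}. They show that an element $\eta$ of the universal cokernel is everywhere parallel to $\partial_su$. The linearized equation and its adjoint give
\[\partial_s\langle\eta,\partial_su\rangle+\partial_t\langle\eta,J_t\partial_su\rangle=0.\]
So $\langle\eta,\partial_su\rangle$ is independent of $s$. It decays at the ends, hence $\eta=0$.

The standard theory \cite{Oh,Se} therefore applies, with a curve $u$ weighted by $T^{\omega(u)}$ and by holonomy. We will use Hamiltonian invariance, the triangle product $m_2$, units, and the K\"unneth formula for product data. For bubble-free $K$ we also use the isomorphism
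\[HF((K,E_1),(K,E_2))\cong H^*(K;\operatorname{Hom}(E_1,E_2)).\]

Put $Y=M_0^-\times M_2$ and $Z=M_1\times M_1^-$, and write
\[P=L_{01}\times L_{12}\subset Y\times Z,\qquad L=L_{02}\subset Y.\]
Let $R\subset Y'$ be the product of the other members of the cyclic set. Let $N\subset Y\times Y'$ be the product of the diagonals of the manifolds other than $M_1$. Inserting diagonal seams and folding \cite{WW} identifies the two sides of \eqref{iso} with
\[HF(P\times R,\,N\times\Delta)\qquad\text{and}\qquad HF(L\times R,\,N).\]
Move $N$ by a Hamiltonian isotopy so that it is transverse to $L\times R$. By composability, each intersection point $x$ has a unique lift $\hat x\in(P\times R)\cap(N\times\Delta)$. These lifts are all the intersection points of the latter pair, and they are transverse.

\subsection{The complex at the Y-end}

The Lagrangians $P$ and $L\times\Delta$ meet cleanly along $\hat L=P\cap(Y\times\Delta)\cong L$. Choose Morse functions $f$ on $L$, $f_R$ on $R$ and $f_\Delta$ on $\Delta$ with two properties: all their local minima have value $0$, and the projections of all the points $\hat x$ are local minima. Let $L_\ep,R_\ep,\Delta_\ep$ be the graphs of $\ep$ times their differentials. We fix signs so that small Floer strips from a Lagrangian to its perturbation increase the Morse function.

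The complex $CF(P,L_\ep\times\Delta)$ is generated by the critical points $q$ of $f$, and we write $|q|$ for the Morse index. It is a direct sum over the components of $L$, so for now assume that $L$ is connected. Let $u$ be a strip from $q$ to $q'$. Push its boundary back to $L\times\Delta$ and close it up by a path in $\hat L$. This gives an element $(a(u),\mu(u))\in G(L)$. It does not depend on the path, because loops of constant paths in $\hat L$ have zero area and index. We have
\begin{equation}\label{index}
\omega(u)=a(u)+\ep\bigl(f(q')-f(q)\bigr),\qquad \operatorname{ind}(u)=\mu(u)+|q'|-|q|.
\end{equation}
In the rescaled basis $T^{\ep f(q)}q$, the strip has weight $T^{a(u)}$.

\begin{lemma}\label{local}
There is $\hbar>0$ such that, for small $\ep$, every strip either lies near $\hat L$ and has $a(u)=\mu(u)=0$, or has $a(u)\geq\hbar$. Let $d_0$ count the rigid strips of the first kind. For any local system of $\Z_2$-vector spaces on $L$, the complex with differential $d_0$ is isomorphic to the Morse cochain complex of $f$. The isomorphism preserves degrees and is the identity in degree $0$.
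\end{lemma}

\begin{proof}
We keep the almost complex structures in a compact family as $\ep\to0$. If the areas of a sequence of strips and the values of $\ep$ tend to zero, then the gradients tend to zero uniformly, so the strips approach $\hat L$. Near $\hat L$, every loop of paths is homotopic into $\hat L$. This proves the first statement.

Use the product Weinstein chart of $L\times\Delta$. Identify a neighborhood of $\hat L$ in $L\times\Delta$ with a vector bundle $\nu\to L$ whose fibres lie in the $\Delta$ direction. Under the canonical symplectomorphism $T^*\nu\cong T^*\nu^*$, the conormal bundle of $\hat L$ becomes the zero section, and $Y\times\Delta$ becomes the union of the cotangent fibres over $L\subset\nu^*$. By transversality, $P$ is the graph of a closed $1$-form on $\nu^*$ that vanishes at the points of $L$. Translation by this form fixes $Y\times\Delta$ pointwise. We obtain a chart in which $P$ is the conormal bundle of $\hat L$, and $L_\ep\times\Delta$ is still the graph of $\ep\,df$.

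This is Po\'zniak's model \cite[Section 3.4]{Po}. He shows that, for a suitable almost complex structure, the local strips are regular and correspond to the gradient lines of $f$. The local continuation map for a change of almost complex structure preserves degrees. By \eqref{index}, it is the identity plus terms that strictly increase $f$. It is therefore invertible, and it is the identity in degree $0$, where $f=0$.
\end{proof}

Let $\one$ be the sum of the local minima of $f$. A \emph{unit cocycle} for a twisting $E$ is a cocycle
\[e\in CF(P,(L_\ep\times\Delta,E))\]
that lies in the $\Lambda_0$-span of the rescaled basis and is congruent to $\one$ modulo $\Lambda_+$. The congruence makes sense because twistings are trivial modulo $\Lambda_+$. Since $f\geq0$, it also holds in the original basis.

\subsection{The composition map}

The following map is a folded version of the Y-map of \cite{LL}, taken in the reverse direction.

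\begin{proposition}\label{map}
Let $\ep$ be small. Suppose that $E$ has a unit cocycle on each component of $L$ that contains the projection of a generator $x$. Then \eqref{twisted} holds, for any twisting of $R$.
\end{proposition}

\begin{proof}
Let $e$ be the sum of these cocycles, and put
\[K_0=P\times R,\qquad K_1=L_\ep\times R_\ep\times\Delta,\qquad K_2=N\times\Delta_\ep.\]
For small $\ep$ these are pairwise transverse. Moreover, $L_\ep\times R_\ep$ meets $N$ exactly at the points $x$, and $K_0$ meets $K_2$ exactly at the points $\hat x$. The units $1_R\in CF(R,R_\ep)$ and $1_\Delta\in CF(\Delta,\Delta_\ep)$ are cocycles congruent modulo $\Lambda_+$ to the sums of the local minima. Using product data on the two inputs, define the chain map
\[\Phi:CF((L_\ep\times R_\ep,E),N)\to CF(K_0,K_2),\qquad \Phi(y)=m_2(y\otimes1_\Delta,\;e\otimes1_R).\]
Its source and target compute the two sides of \eqref{twisted}. Its entries lie in $\Lambda_0$, and modulo $\Lambda_+$ only constant triangles contribute. By composability, $K_0\cap K_1\cap K_2$ consists exactly of the points $\hat x$.

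We claim that the constant triangle at $\hat x$ is regular of index $0$. An element of the kernel of its linearization has linear Lagrangian boundary conditions and decays at the ends. It has zero area by Stokes' theorem, so it vanishes. It remains to compute the index.

The Lagrangian planes in $TY\oplus TZ$ that are transverse to $TY\oplus T\Delta$ and have reduction $TL$ form a connected set. So we can deform $TP$ through such planes to a split plane $TL\oplus\Pi$. For small $\ep$, the three boundary planes stay pairwise transverse during the deformation. The problem then splits into the two triples
\[\bigl(T(L\times R),\,T(L_\ep\times R_\ep),\,TN\bigr)\qquad\text{and}\qquad(\Pi,\,T\Delta,\,T\Delta_\ep).\]
Choose gradings of the planes that are continuous in $\ep$. In each triple, one input is a local minimum and has degree $0$. The other input and the output have the same degree, by continuity. Both indices are therefore $0$, which proves the claim.

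It follows that $\Phi(x)\equiv\hat x$ modulo $\Lambda_+$ for every $x$. Hence $\Phi$ is an isomorphism of complexes.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}

By Proposition \ref{map}, it is enough to find a twisting with a unit cocycle on each component that contains the projection of a generator. So let $L$ be connected and satisfy \eqref{hyp}. A class in $H^1(L;\Z_2)$ need not be the leading term of a twisting, since $H_1(L;\Z)$ may have torsion. For this reason we work on the universal cover $\tilde L$.

Let $\pi=\pi_1(L)$. Let $\mathcal C$ be the module of all $\Lambda_0$-valued functions on the critical points of $f$ in $\tilde L$. Lifting the boundaries of strips, with weights $T^{a(u)}$, gives a differential $d$ on $\mathcal C$ that commutes with $\pi$. For a character $\rho:\pi\to1+\Lambda_+$, the elements with $ge=\rho(g)e$ for all $g$ form the complex of the corresponding twisting. By Lemma \ref{local}, $d_0$ computes $H^*(\tilde L;\Z_2)$ on $\Z_2$-valued functions, and $H^*(L;\Z_2)$ on the invariant ones. Its cocycles of degree $0$ are the multiples of $\one$.

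The numbers $a(u)$, for rigid strips $u$, generate an additive monoid in $[0,\infty)$. By Gromov compactness it has finitely many elements below any bound. We construct $e\in\mathcal C$ and a function $\rho:\pi\to1+\Lambda_+$ by induction over this monoid, starting from $e=\one$ and $\rho=1$. We maintain two conditions:
\begin{itemize}
\item the coefficient of $T^c$ in $e$ has a part of degree $j$ only if $(c,-j)\in G(L)$;
\item $T^c$ occurs in $\rho(g)$ only if $(c,0)\in G(L)$.
\end{itemize}
By \eqref{index}, the coefficient of $T^c$ in $de$ then has a part of degree $j$ only if $(c,1-j)\in G(L)$. For $c>0$, such a $j$ is resonant.

Suppose that $de$ and all the elements $ge-\rho(g)e$ vanish in orders below $c>0$. Let $o$ and $w_g$ be their coefficients of $T^c$. Applying $d$ gives
\[d_0o=0,\qquad d_0w_g=go-o.\]
We make four changes, all in order $c$.

First, $H^1(\tilde L;\Z_2)=0$. So we can change the degree $0$ part of $e$ to make the degree $1$ part of $o$ vanish.

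Second, the degree $0$ part of $w_g$ is now a $d_0$-cocycle, hence a multiple of $\one$. Change $\rho(g)$ to make it vanish. The degree $0$ part of $e$ is then an eigenvector of $\pi$ up to and including order $c$. So $\rho$ is multiplicative to that order.

Third, choose one lift of each critical point of positive index. Change $e$ at the other lifts so that $w_g=0$ for all $g$. This is possible because $\rho$ is multiplicative, and it does not affect the degree $1$ part of $o$.

Fourth, $o$ is now $\pi$-invariant. It is thus a cocycle on $L$, concentrated in resonant degrees $j\geq3$. By \eqref{hyp}, it is $d_0$ of an invariant cochain in the corresponding degrees $j-1$. Add $T^c$ times this cochain to $e$.

After these changes $o=0$ and $w_g=0$, and the two conditions still hold. In the limit, $\rho$ is a character and $e$ is a unit cocycle for it.

If $1$ is not resonant, the second condition gives $\rho=1$. If $H^1(L;\Z_2)=0$, then $H_1(L;\Z)$ is finite. The group $1+\Lambda_+$ is torsion-free, so again $\rho=1$. \qed

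\section{Refinements of the main theorem}

\subsection{Proof of Corollary \ref{monotone}}

Let $L$ be a component containing the projection of a generator $x$. We claim that each element of $G(L)$ is the area and Maslov index of an annulus with boundary on $L_{(0)}$ and $L_{(1)}$.

Represent the element by a loop of paths based at the point of $\hat L$ given by $\hat x$. One of its boundary circles projects to a loop in $L$. Concatenate with the inverse of the corresponding loop of constant paths in $\hat L$. This changes neither area nor index. After a homotopy, that boundary circle has constant $Y$-component. Now take the product with the constant map to $Y'$ given by $x$. The result is an annulus with boundary on $P\times R$ and $N\times\Delta$. It has the same area, and it has the same index because only constant Lagrangian planes have been added or replaced. Unfolding proves the claim.

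So $a=\tau\mu$ on $G(L)$. If $\tau\geq0$, no degree is resonant. If $\tau<0$, the degree $1$ is not resonant. The proof of Theorem \ref{main} uses only these components, so it gives \eqref{iso} over $\Lambda$ with no twisting.

Annuli for the composed set satisfy the same relation, since they lift to the original set with the same area and index \cite{WWc}. After rescaling generators, each differential over $\Lambda$ is therefore $T^\tau$ times the differential over $\Z_2$. The dimensions over the two fields agree. \qed

\subsection{Proof of Theorem \ref{criterion}}

Let $b=\dim H^*(L;\Z_2)$, where $L=L_{02}$. After folding, the group in (a) is $HF(P,(L\times\Delta,E))$.

Assume (a), and let $f$ be adapted to a given cyclic set. The rescaled complex is free of finite rank over the valuation ring $\Lambda_0$. So it is a direct sum of copies of $\Lambda_0$ with zero differential and of pieces $T^c:\Lambda_0\to\Lambda_0$ with $c\geq0$. By (a), there are $b$ summands of the first kind. By Lemma \ref{local}, the reduction modulo $\Lambda_+$ also has cohomology of dimension $b$. Hence there are no pieces with $c>0$, and every $d_0$-cocycle lifts to a cocycle. In particular $\one$ lifts, and Proposition \ref{map} gives (b).

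Conversely, apply (b) to the cyclic set $(L_{01},L_{12},(L,E)^t)$. The right side is $HF((L,E),(L,E))=H^*(L;\Lambda)$, which gives (a).

Suppose that $E_1$ and $E_2$ both have these properties. Then (b) for $E_1$ and (a) for $E_2$ show that $H^*(L;\operatorname{Hom}(E_1,E_2))$ has dimension $b$. On each component and in each degree, its dimension is at most that of $H^*(L;\Z_2)$. So $H^0$ is nonzero on each component, and $E_1\cong E_2$.

Finally, assume \eqref{hyp}. Apply the proof of Theorem \ref{main} to $(L_{01},L_{12},L^t)$. It produces $E$ such that \eqref{twisted} holds for every twisting of the last member. Taking the last member to be $(L,E)^t$ gives (a). \qed

\section{Examples where invariance fails}

\subsection{The ambient manifolds}

For $k\geq1$, let $W_k$ be the plumbing of five copies of $T^*S^k$ along a star. It contains a central sphere $S$ and four disjoint spheres $A,A',B,C$. Near $S$, the latter are the cotangent fibres at four points, no two of them antipodal. Fix a Liouville form $\lambda$ and a trivialization of the canonical bundle for which the five spheres are exact and have zero Maslov class. We call a Lagrangian \emph{exact and graded} if $[\lambda]$ and the Maslov class both vanish on it.

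The Liouville flow shrinks any compact subset of the completion into any neighborhood of the five spheres. Since we may rescale the ambient symplectic form, we will enlarge $W_k$ whenever convenient.

For a domain $W\subset X$ equipped with a primitive and a trivialization, consider the following property.
\begin{itemize}
\item[$(*)$] The relative classes of $\omega$ and $c_1$ in $H^2(X,W)$ vanish on all spheres in $X$, and on all disks and annuli with boundary in $W$.
\end{itemize}
It allows us to compute areas and Maslov indices from boundary periods, and it is preserved by products.

\begin{lemma}\label{closed}
There is a closed connected symplectic manifold $X_k\supset W_k$ of dimension $2k$ that satisfies $(*)$.
\end{lemma}

\begin{proof}
For $k=1$, cap each boundary circle with a one-holed torus. Given a sphere, disk or annulus, collapse the complement of one cap. Up to homotopy this gives a map from $S^2$ or $S^2\vee S^1$ to $T^2$, which has degree zero. So the class in $H_2(X_1,W_1)$ vanishes. This argument applies to any compact surface with boundary in place of $W_1$.

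For $k\geq2$, $W_k$ is simply connected. So it suffices to find $X_k\supset W_k$ such that $\omega$ and $c_1$ vanish on $\pi_2(X_k)$. Consider the smooth hypersurface $H_t=\{p=t\}\subset\C^{k+1}$, where $t>0$ is small and
\[p=(1-z_0^2)(1-z_1^2)-z_2^2-\dots-z_k^2.\]
Its real points over the square $|z_0|,|z_1|<1$ form a Lagrangian sphere $S$. Rescale by $\sqrt t$ at a corner of the square. As $t\to0$, the hypersurface converges to the quadric $4uv-\sum z_j^2=1$, and $S$ converges to its real points with $u,v>0$. The Lagrangian sphere $\{v=\bar u,\ z_j\in i\R\}$ of the quadric meets this real sheet transversely in the single point $u=v=1/2$. By Moser's argument it persists in $H_t$ for small $t$. The four corners give four disjoint spheres, so $H_t$ contains $W_k$ after scaling.

Now take an abelian variety of dimension $k+1$, with a K\"ahler form $\omega$ and a very ample line bundle $\mathcal O(1)$. Choose sections $s,s_0,\dots,s_k$ such that $w_j=s_j/s$ are local coordinates, with $\omega$ standard at their origin. For small $\delta$, the expression $s^4(p(w/\delta)-t)$ is a section of $\mathcal O(4)$. By Bertini's theorem, an arbitrarily small perturbation of it has a smooth connected zero set $X_k$. In the coordinates $w/\delta$, the manifold $(X_k,\delta^{-2}\omega)$ approximates $H_t$ on any given compact set. By Moser's argument again, it contains $W_k$. By adjunction, $[\omega]$ and $c_1(X_k)$ are both restricted from the abelian variety, so they vanish on $\pi_2(X_k)$.
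\end{proof}

\subsection{A relation between Dehn twists}

Write $\simeq$ for Hamiltonian isotopy in $W_k$. We use two facts due to Seidel, for exact graded spheres. If $K$ and $K'$ meet transversely in one point, then
\begin{equation}\label{braid}
\tau_{K'}K\simeq\tau_K^{-1}K',
\end{equation}
and the two Lagrangian surgeries of $K$ and $K'$ are isotopic to $\tau_{K'}^{\pm1}K$; see \cite[Appendix]{Sk} and \cite{MW}. Also, $\tau_K$ has a graded lift $\tilde\tau_K$ that is the identity away from $K$, and $\tilde\tau_K\tilde K=\tilde K[1-k]$; see \cite[Lemma 5.7]{Sg}.

Put
\[S_1=\tau_S^{-1}A'\simeq\tau_{A'}S,\qquad S_2=\tau_S^{-1}B\simeq\tau_BS,\qquad S_3=\tau_S^{-1}C\simeq\tau_CS.\]
These spheres are pairwise disjoint. Two distinct non-antipodal points of $S$ are joined by exactly one geodesic of length less than $\pi$. Hence, in the standard model of $\tau_S$, each $S_i$ meets $A$ transversely in one point, and $S_3$ meets $A'$ transversely in one point.

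\begin{lemma}\label{relation}
There is a sphere $B'$, disjoint from $A$ and Hamiltonian isotopic to a sphere that meets $S_2$ transversely in one point, such that
\[\tau_A\tau_{A'}S\simeq\tau_{B'}\tau_BS.\]
The gradings of the two sides induced by a grading of $S$ differ by $\pm(k-1)$.
\end{lemma}

\begin{proof}
Let $\tau_1,\tau_2$ be twists along $S_1,S_2$ with disjoint supports. Put $S'=\tau_1^{-1}A$ and $B''=\tau_2S'$. The map $\tau_2\tau_1^{-1}$ preserves $S_2$, so $B''$ meets $S_2$ transversely in one point. By \eqref{braid},
\[\tau_AS_1\simeq S'=\tau_2^{-1}B''\simeq\tau_{B''}S_2.\]
The twists $\tau_1$ and $\tau_2$ commute, so \eqref{braid} also gives
\[B''=\tau_1^{-1}\tau_2A\simeq\tau_1^{-1}\tau_A^{-1}S_2,\qquad A=\tau_1^{-1}\tau_1A\simeq\tau_1^{-1}\tau_A^{-1}S_1.\]
The two spheres on the right are disjoint. So some $B'\simeq B''$ is disjoint from $A$, and the relation follows.

Grade $A$ so that the one-dimensional group $HF^*(\tilde A,\tilde S)$ lies in degree $0$. The graded twists along $A',B,B'$ fix $\tilde A$, while the twist along $A$ shifts it by $1-k$. Hence $HF^*(\tilde A,\tilde\tau_{B'}\tilde\tau_B\tilde S)$ lies in degree $0$, and $HF^*(\tilde A,\tilde\tau_A\tilde\tau_{A'}\tilde S)$ lies in degree $\pm(k-1)$.
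\end{proof}

\subsection{Moving a circle across a cobordism}

Let $U=\R/\ell\Z\times[-h,h]$ be a flat cylinder, with a primitive of its area form and with the horizontal trivialization. A \emph{cobordism} is a compact connected Lagrangian $V\subset U\times W$ of the following form near $\partial U$: it is a union of products of distinct vertical segments with closed connected Lagrangians of $W$. These Lagrangians are its upper and lower \emph{ends}. We call $V$ \emph{balanced} if $[\lambda|_V]$ and the Maslov class of $V$ are pulled back from classes on $U$. Let $\mu_V\in\Z$ be the value of the second of these classes on the core circle.

\begin{proposition}\label{crossing}
Let $W\subset X$ satisfy $(*)$, with $X$ closed. Let $V$ be a balanced cobordism with $\mu_V$ even, whose lower ends are pairwise disjoint and have union $Q\neq\emptyset$. Let $N\subset W$ be a closed, exact and graded Lagrangian that is disjoint from the upper ends.

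Then there are a closed surface $\Sigma$, a circle $\gamma\subset\Sigma$, and a closed connected orientable Lagrangian $\hat V\subset\Sigma\times X$ such that:
\begin{enumerate}
\item $\gamma$ and $\hat V$ are composable, with composition $Q$;
\item all spheres, and all disks on $\gamma$, $\hat V$, $N$ or $Q$, have zero area;
\item for some $a>0$ and one choice of sign, every annulus with boundary on $\gamma\times N$ and $\hat V$ has area and Maslov index in $\Z\cdot(a,\pm\mu_V)$;
\item $HF(\gamma\times N,\hat V)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take two copies of $(U,V)$. For each end $K$, join its two copies by attaching a band to the two cylinders, compatibly with their orientations. Over the band, place the product of its core arc with $K$. This gives a surface $\Sigma_0$ and a closed connected Lagrangian $\hat V\subset\Sigma_0\times W$, diffeomorphic to the double of $V$. Since $\mu_V$ is even, $V$ is orientable, and so is $\hat V$. Extend the primitive and the trivialization from the first cylinder to $\Sigma_0$. Cap the boundary circles of $\Sigma_0$ with one-holed tori to obtain $\Sigma$.

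We claim that $[\lambda]$ and the Maslov class of $\hat V$ are pulled back from $\Sigma_0$. After subtracting a class pulled back from $\Sigma_0$, either class vanishes on both copies of $V$. By the Mayer--Vietoris sequence, it is then a combination of the classes dual to the ends. Each end is connected and lies over its own band, so these classes are pulled back too.

Let $\gamma_y$ be the circle at height $y$ in the first cylinder, and put $N_y=\gamma_y\times N$. Consider an annulus with boundary on $N_y$ and $\hat V$, which winds $n$ times around $\gamma_y$. By the proof of Lemma \ref{closed}, its class in $H_2(\Sigma,\Sigma_0)$ vanishes. So its two boundary circles are homologous in $\Sigma_0$. By $(*)$ and the claim, its area and Maslov index are, with a fixed sign convention for $n$,
\[n\,a_y\qquad\text{and}\qquad n\,\mu_V,\]
where $a_y$ is an affine function of $y$ with slope $\pm\ell$. The same reasoning shows that disks have zero area. After lengthening the ends, we may assume that $a_{\pm h}\neq0$. With $\gamma=\gamma_{-h}$, this proves (1), (2) and (3).

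For (4), we show that $\dim_\Lambda HF(N_y,\hat V)$ is constant on the set where $a_y\neq0$. This suffices, because $N_h$ is disjoint from $\hat V$. No bubbling occurs for any tame almost complex structure, so we may use any regular one.

Fix $y_0$. Choose a Hamiltonian diffeomorphism $\phi$ such that $\phi(N_{y_0})$ is transverse to $\hat V$, and choose a regular $J_t$. For $y$ near $y_0$, there is a diffeomorphism $\psi_y$, $C^1$-close to the identity, that preserves $\hat V$ and takes $\phi(N_{y_0})$ to $\phi(N_y)$. The structures $(\psi_y)_*J_t$ are tame, and $\psi_y$ identifies the moduli spaces of strips for the two pairs.

Join each generator to a base point of its component of the path space. Each strip $u$ then closes up to an annulus, with a winding number $n(u)$ that does not depend on $y$. After rescaling generators, the differential at $y$ is the matrix $D(T^{a_y})$, where
\[D(z)=\sum_u z^{n(u)}\]
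is summed entrywise over rigid strips and is independent of $y$. Gromov compactness at $y_0$ shows that the entries of $D$ lie in $\Z_2((z))$ if $a_{y_0}>0$, in $\Z_2((z^{-1}))$ if $a_{y_0}<0$, and in $\Z_2[z^{\pm1}]$ if $a_{y_0}=0$.

For $y$ near $y_0$ with $a_y\neq0$, the substitution $z=T^{a_y}$ embeds the corresponding field of fractions in $\Lambda$. So it preserves the rank of $D$. The dimension is therefore locally constant where $a_y\neq0$, and it agrees on the two sides of the zero of $a_y$.
\end{proof}

\subsection{Proof of Theorem \ref{examples} for $d=k$}\label{wheel}

We recall the surgery trace of Biran and Cornea \cite[Section 6.1]{BC}. Let $K,K'\subset W$ be connected Lagrangians that meet transversely in one point. There is an embedded Lagrangian in $\C\times W$ with three cylindrical ends: $K$ over a ray to the left, $K'$ over a vertical ray, and a surgery $K\#K'$ over a ray to the right. The vertical ray may point up or down, and these two choices give the two surgeries.

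The trace is homotopy equivalent to $K\vee K'$, so it is exact and graded if $K$ and $K'$ are. Away from the surgery point, it contains the product of $K$ with an arc joining the two horizontal rays. Thus a grading of the trace gives $K\#K'$ the grading that agrees with that of $K$ away from $K'$. It also gives $K$ and $K'$ gradings for which their intersection point has a fixed degree. This degree depends only on the dimension and on the direction of the vertical ray, because it is computed in the local model.

We call the vertical end a \emph{spoke}. By inserting Lagrangian suspensions, we may replace any end by a Hamiltonian isotopic one.

Choose the direction of the spoke that gives $\tau_{K'}K$. By Lemma \ref{relation}, we can concatenate traces into two horizontal chains, with the spokes written over the arrows:
\[S\xrightarrow{\ A'\ }S_1\xrightarrow{\ A\ }S',\qquad\qquad S\xrightarrow{\ B\ }S_2\xrightarrow{\ B'\ }S'.\]
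Lay the first chain along one half of the core of a large cylinder $U$. Rotate the second by $\pi$ and lay it along the other half. The two copies of $S$ join up, and so do the two copies of $S'$. The spokes of the two chains now point in opposite directions. After rotating $U$ if necessary, we obtain a cobordism $V\subset U\times W_k$ with lower ends $A,A'$ and upper ends $B,B'$.

Each chain is exact and graded, and the chains are glued along two connected spheres. By the Mayer--Vietoris sequence, $V$ is balanced. The number $\mu_V$ is the difference between the two gradings induced on $S'$. By Lemma \ref{relation} it equals $\pm(k-1)$, which is even.

Apply Proposition \ref{crossing} with $X=X_k$ and $N=A$, and set
\[M_1=\Sigma^-,\quad M_2=X_k,\quad L_{01}=\gamma,\quad L_{12}=\hat V,\quad L_2=A.\]
Then $L_{02}=A\sqcup A'$ and $HF(L_{01},L_{12},L_2)=0$. On the other hand,
\[HF(L_{02},L_2)=HF(A,A)=H^*(S^k;\Lambda).\]
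For $k\geq3$, the spheres $A$ and $A'$ have no nontrivial twistings.

It remains to fix the sign in (ii) when $k\geq3$. If all areas and indices were multiples of $(a,k-1)$, then Corollary \ref{monotone} would apply with $\tau>0$. This would contradict (iii). So they are multiples of $(a,1-k)$. \qed

\subsection{Proof of Theorem \ref{examples} for $d>k$}

Let $l=d-k$, and work in $W_k\times W_l\subset X_k\times X_l$. Write $\bar S$ for the central sphere of $W_l$, and $\bar A,\bar B$ for two of the others. Put
\[F=S_3\times\bar B,\qquad N=A\times\bar A.\]
The Lagrangian $F$ meets each of $A\times\bar S$ and $A'\times\bar S$ transversely in one point. We use it to connect the two lower ends of $V\times\bar S$, where $V$ is the cobordism of Section \ref{wheel}.

Choose a vertical line in $U$ over which $V$ is just a horizontal segment times $S_2$. Since $S_3\cap S_2=\emptyset$, the product of this line with $F$ is disjoint from $V\times\bar S$. Extend the cylinder downwards. Bend the lower part of the line so that it runs horizontally beneath the two lower spokes. Attach these spokes to it by two traces with upward vertical rays, and then bend it down again. The result is a cobordism $V^+$. Its upper ends are $B\times\bar S$, $B'\times\bar S$ and $F$. Its only lower end is the connected Lagrangian
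\[Q=F\,\#\,(A'\times\bar S)\,\#\,(A\times\bar S).\]

The new lower chain is exact and graded, and it is glued to $V\times\bar S$ along two connected ends. This creates one new loop $\sigma$. It runs down one spoke, up the other, and back along the first chain, so its projection to $U$ is contractible. To make $V^+$ balanced, we need the Maslov class and $[\lambda]$ to vanish on $\sigma$.

Grade the first chain, and let $\tilde S,\tilde A,\tilde A'$ be the induced gradings. The intersection points in its two traces have the same degree, and $\tilde\tau_{A'}$ fixes $\tilde A$. So $HF^*(\tilde S,\tilde A)$ and $HF^*(\tilde S,\tilde A')$ lie in the same degree. Since $S_3\simeq\tau_CS$ and $\tilde\tau_C$ fixes $\tilde A$ and $\tilde A'$, the same holds with $S_3$ in place of $S$. Hence the two points at which $F$ is surgered have equal degrees. Shift the grading of $F$ to make this the degree required by the lower traces. The gradings then extend over the lower chain, so the Maslov class vanishes on $\sigma$.

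Since $A\cap A'=\emptyset$, the two lower spokes may cross in $U$ without creating a double point. Let the $A'$-spoke lie at $x=x_0$. Replace the $A$-spoke by a graph $x=\chi(y)$ that agrees with it near its endpoints and avoids the line carrying $F$. This does not affect the Maslov class. The period of $\lambda$ on $\sigma$ becomes
\[\pm\int(\chi(y)-x_0)\,dy+\text{const},\]
where the constant is independent of $\chi$ and of the length of the spokes. The function $\chi$ may take values on both sides of $x_0$. So for sufficiently long spokes, we can make the period zero.

Thus $V^+$ is balanced, with $\mu_{V^+}=\pm(k-1)$. The Lagrangian $N$ is disjoint from the upper ends, because $A$ misses $B$ and $B'$, and $\bar A$ misses $\bar B$. Apply Proposition \ref{crossing}, and take $L_2=N$. Then $L_{02}=Q$ and $HF(L_{01},L_{12},L_2)=0$.

If the surgeries are small, $Q$ meets $N$ exactly along $A\times(\bar S\cap\bar A)\cong S^k$, and the intersection is clean. By $(*)$, every annulus with boundary on $Q$ and $N$ has zero area. So after a small perturbation, all strips are local. Po\'zniak's theorem \cite[Theorem 3.4.11]{Po} identifies local Floer cohomology with the cohomology of the clean intersection, and gives $HF(Q,N)\cong H^*(S^k;\Lambda)$. For $k\geq3$, any twisting is trivial near this intersection, so it does not change the group. The sign in (ii) is determined as in Section \ref{wheel}. \qed

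\begin{thebibliography}{99}

\bibitem{BC} P. Biran and O. Cornea, \emph{Lagrangian cobordism I}, J. Amer. Math. Soc. \textbf{26} (2013), 295--340.

\bibitem{Bo} N. Bottman, \emph{Explicit constructions of quilts with seam condition coming from symplectic reduction}, arXiv:1808.07506.

\bibitem{BW} N. Bottman and K. Wehrheim, \emph{Gromov compactness for squiggly strip shrinking in pseudoholomorphic quilts}, arXiv:1503.03486.

\bibitem{FHS} A. Floer, H. Hofer and D. Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. \textbf{80} (1995), 251--292.

\bibitem{Fu2} K. Fukaya, \emph{Cyclic symmetry and adic convergence in Lagrangian Floer theory}, Kyoto J. Math. \textbf{50} (2010), 521--590.

\bibitem{Fu} K. Fukaya, \emph{Unobstructed immersed Lagrangian correspondence and filtered $A_\infty$ functor}, SIGMA \textbf{21} (2025), 031.

\bibitem{Hi} J. Hicks, \emph{Wall-crossing from Lagrangian cobordisms}, arXiv:1911.09979.

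\bibitem{LL} Y. Lekili and M. Lipyanskiy, \emph{Geometric composition in quilted Floer theory}, Adv. Math. \textbf{236} (2013), 1--23; arXiv:1003.4493.

\bibitem{LLc} Y. Lekili and M. Lipyanskiy, \emph{Corrigendum to ``Geometric composition in quilted Floer theory''}, Adv. Math. \textbf{308} (2017).

\bibitem{MW} C. Y. Mak and W. Wu, \emph{Dehn twist exact sequences through Lagrangian cobordism}, arXiv:1509.08028.

\bibitem{Oh} Y.-G. Oh, \emph{Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks I}, Comm. Pure Appl. Math. \textbf{46} (1993), 949--993.

\bibitem{Po} M. Po\'zniak, \emph{Floer homology, Novikov rings and clean intersections}, Amer. Math. Soc. Transl. Ser. 2 \textbf{196} (1999), 119--181.

\bibitem{Sk} P. Seidel, \emph{Lagrangian two-spheres can be symplectically knotted}, J. Differential Geom. \textbf{52} (1999), 145--171.

\bibitem{Sg} P. Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France \textbf{128} (2000), 103--149.

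\bibitem{Se} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem{SS} N. Sheridan and I. Smith, \emph{Lagrangian cobordism and tropical curves}, arXiv:1805.07924.

\bibitem{We} K. Wehrheim, \emph{Floer field philosophy}, arXiv:1602.04908.

\bibitem{WW} K. Wehrheim and C. Woodward, \emph{Quilted Floer cohomology}, Geom. Topol. \textbf{14} (2010), 833--902.

\bibitem{WWc} K. Wehrheim and C. Woodward, \emph{Floer cohomology and geometric composition of Lagrangian correspondences}, arXiv:0905.1368.

\end{thebibliography}

\end{document}
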